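\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the number of frequencies needed for uniqueness and increasing stability in the inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

We find the sharp rates at which the frequency must be sampled to identify a source in a smooth anisotropic medium, in free space or in a cavity. For wave numbers with mean spacing $h$, the Cauchy data on an arbitrary open part of the boundary determine the source if and only if $h\le\pi/r$, where $r$ is the inradius of the domain in the travel time metric. In a strictly convex domain, increasing stability of Lipschitz type has a different threshold, $h=2\pi/L$, where $L$ is the length of the longest unobserved ray. The uniqueness theorem needs no convexity. It allows trapping if the wave numbers are not too close to resonances, which is true for almost every arithmetic progression. The proofs combine exponential sums with a gap, quantitative continuation for the wave equation in optimal time, and nonharmonic Fourier series along rays.

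\section{Introduction.}

A source of time-harmonic waves cannot be identified from exterior measurements at finitely many wave numbers, but an interval of wave numbers restores uniqueness \cite{BLT}, \cite{ACTV}. Moreover, the stability improves when the interval $(0,K)$ grows. This was shown for constant coefficients in \cite{CIL}, \cite{LY}, \cite{EI}; see \cite{QXZ} for a recent result on random sources in non-trapping media. At the end of \cite{EI}, Entekhabi and Isakov ask about general elliptic operators, about the need for convexity conditions, and about a bounded domain with the Neumann condition and data on a part of the boundary.

An experiment provides a discrete list of wave numbers, each at the cost of a separate measurement. How dense must this list be? The known answers use special lists: the Dirichlet eigenfrequencies of the domain \cite{EV}, \cite{LZZ}, or the lengths of the vectors of a lattice \cite{ZG}, \cite{BLZ}. In general these have far more than $CK$ elements below $K$. Smaller lists were found in \cite{KKK} for finite dimensional spaces of sources in a disk. To our knowledge, no necessary and sufficient condition was known for a variable medium.

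We show that there are two critical sampling rates, one for uniqueness and one for Lipschitz stability, and we compute both. The results cover general scalar media and the Neumann problem posed in \cite{EI}. The closest earlier results concern constant coefficients, where the data are the values of the Fourier transform of the source on concentric spheres. For a convex domain the uniqueness threshold can then be derived from the Titchmarsh--Lions theorem on supports \cite[Theorem 4.3.3]{H}. The threshold for stable sampling on concentric circles is due to \cite{BW}, \cite{JNR}. The Fourier transform is not available in a variable medium. Instead we superpose the fields at different wave numbers so that the source term almost cancels during a long time interval. The coefficients come from the classical theory of gap series \cite{Le}, and the resulting wave is estimated by the quantitative form \cite{LL} of Tataru's theorem \cite{T}.

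Section 2 constructs sources which do not radiate at prescribed wave numbers. Section 3 proves uniqueness and a stability estimate down to the first critical rate. Section 4 treats the second rate.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with connected $C^\infty$ boundary, and let
\[
Pu=-\rho^{-1}\operatorname{div}(A\nabla u).
\]
The function $\rho>0$ and the real positive definite symmetric matrix $A$ are smooth on $\R^n$, and $\rho=1$, $A=I$ for large $|x|$. Distances and geodesics refer to the travel time metric $\rho A^{-1}$. We write $\partial_\nu=\nu\cdot A\nabla$ and
\[
r=\max_{x\in\bar\Omega}\dist(x,\partial\Omega),\qquad
\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}.
\]
The field $u(\cdot,k)$ solves
\begin{equation}\label{PDE}
(P-k^2)u=f_1+ikf_0
\end{equation}
in one of two settings:
\begin{itemize}
\item[(R)] in $\R^n$, with the Sommerfeld radiation condition;
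\item[(N)] in $\Omega$, with $\partial_\nu u=0$ on $\partial\Omega$.
\end{itemize}
The functions $f_0\in H^1(\Omega)$, $f_1\in L^2(\Omega)$ are real valued and supported in $\bar\Omega_\delta$ for some $\delta\in(0,r)$. We denote by $\|\cdot\|_{(s)}$ the norm of $H^s(\Omega)$ and by $\|\cdot\|$ the $L^2$ norm with weight $\rho$.

A sequence $\K$ of wave numbers $0<k_1<k_2<\dots$ has {\it step} $h$ if
\[
\inf_j(k_{j+1}-k_j)>0,\qquad \sup_j|k_j-jh|<\infty .
\]
It is {\it admissible} if for all $j$ and all $F\in L^2(\Omega)$ the equation $(P-k_j^2)u=F$ has a unique solution in the chosen setting, and
\begin{equation}\label{adm}
\|u\|_{(2)}\le C_0(1+k_j)^{N_0}\|F\|
\end{equation}
with some $C_0,N_0$ independent of $j$ and $F$.

In case (R) with a non-trapping metric, in particular for constant coefficients, every sequence is admissible \cite{V}. In any medium a bound \eqref{adm} holds for all $k\ge1$ outside a set $J$ of finite measure. For (R) this is \cite[Theorem 1.1]{LSW}, and for (N) it follows from Weyl's law. Since $\sum_j|\{h\in(h_1,h_2):jh\in J\}|\le C|J|$ when $0<h_1<h_2$, the Borel--Cantelli lemma shows that {\it in every medium the progression $k_j=jh$ is admissible for almost every $h$}.

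Let $\Gamma$ be a non empty open subset of $\partial\Omega$. Our first result is the following

\begin{theorem}\label{T1}
Let $\K$ be admissible, with step $h$. The Cauchy data of $u(\cdot,k)$ on $\Gamma$, $k\in\K$, determine all pairs $f_0,f_1$ with compact support in $\Omega$ if and only if $h\le\pi/r$.
\end{theorem}

For stability we fix $\delta$ and an integer $s\ge1$, and assume that
\begin{equation}\label{apriori}
\|f_1\|_{(s)}+\|f_0\|_{(s+1)}\le M .
\end{equation}
Only the wave numbers up to $K\ge1$ are used, and the size of the data is
\[
\epsilon^2=\sum_{k_j\le K}\epsilon_j^2,\qquad
\epsilon_j^2=k_j^2\|u(\cdot,k_j)\|^2_{L^2(\Gamma)}+\|\nabla u(\cdot,k_j)\|^2_{L^2(\Gamma)} .
\]

\begin{theorem}\label{T2}
{\rm(a)} Let $\K$ be admissible, with step $h\le\pi/r$. If \eqref{apriori} holds and $E=\ln(M/\epsilon)>0$, then
\[
\|f_1\|_{(0)}+\|f_0\|_{(1)}\le CM\big(K^{-s}+E^{-s}\big).
\]
{\rm(b)} For any set of $m\ge1$ wave numbers there is a source with $f_0=0$, satisfying \eqref{apriori}, such that \eqref{PDE} has a solution in $C_0^\infty(\Omega)$ at each of them and $\|f_1\|_{(0)}\ge cMm^{-s}$. The constant $c>0$ does not depend on the set or on $m$.
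\end{theorem}

Thus exact data at $m$ wave numbers determine the source up to an error of order $m^{-s}$ in every dimension, and no choice of $m$ wave numbers does better.

Now let $\partial\Omega$ be strictly convex in the travel time metric. A {\it ray} is a geodesic in $\Omega$, continued by reflection at the boundary. For $S\subset\partial\Omega$ let $L(S)$ be the supremum of the lengths of the segments of rays which do not meet $S$.

\begin{theorem}\label{T3}
Let $\partial\Omega$ be strictly convex and let $\K$ be admissible, with step $h$. In case {\rm(R)} let $\Gamma=\partial\Omega$; in case {\rm(N)} the open set $\Gamma$ is arbitrary.

{\rm(a)} If $h\le2\pi/L(\Gamma)$ and \eqref{apriori} holds, then
\begin{equation}\label{Lip}
\|f_1\|^2_{(0)}+\|f_0\|^2_{(1)}\le C\Big(\epsilon^2+\frac{M^2}{K^{2s}}\Big).
\end{equation}

{\rm(b)} Let $h>2\pi/L(\bar\Gamma)$, and in case {\rm(N)} let $k_j=jh$. Then for some $\delta>0$ no estimate $\|f_1\|_{(0)}\le C\epsilon^\theta\|f_1\|_{(s)}^{1-\theta}$, $0<\theta\le1$, holds for all smooth sources with $f_0=0$, even when $K=\infty$. In particular, \eqref{Lip} fails.
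\end{theorem}

When $\Gamma=\partial\Omega$, both $L(\Gamma)$ and $L(\bar\Gamma)$ equal the length $L$ of the longest geodesic in $\Omega$. So about $LK/2\pi$ wave numbers give the nearly Lipschitz bound \eqref{Lip}. For $2\pi/L<h\le\pi/r$ the source is unique but not H\"older stable, and for $h>\pi/r$ it is not unique. In a homogeneous ellipse with semi-axes $b_1<b_2$ the two thresholds are $\pi/b_2$ and $\pi/b_1$. In a winding channel of width $w$ the step $2\pi/w$ gives uniqueness, whatever the extent of the channel.

Below $C,c,N$ are positive constants which may depend on $\Omega,P,\Gamma,\delta,s$ and $\K$, but not on $K,M,\epsilon$ or the source. We put $a=\pi/h$ and write $P_D$ for the Dirichlet realization of $P$ in $\Omega$.

\section{Sources which do not radiate}

To a sequence of step $h$ we attach the even entire functions
\[
H(k)=\prod_{j\ge1}\Big(1-\frac{k^2}{k_j^2}\Big),\qquad H_j(k)=\frac{H(k)}{k^2-k_j^2}.
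\]
The following bounds are classical. We include the short proof.

\begin{lemma}\label{LH}
For all complex $k$ and all $j$,
\begin{equation}\label{Hup}
|H(k)|+|H_j(k)|\le C(1+|k|)^Ne^{a|\im k|},
\end{equation}
\begin{equation}\label{Hlow}
|H(k)|\ge c(1+|k|)^{-N}\min\{1,\dist(k,\K\cup-\K)\}\,e^{a|\im k|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\im k|\ge1$. Integrating $\frac{d}{dx}\ln|1\mp k/x|$ from $jh$ to $k_j$ gives
\[
\Big|\ln|1\mp k/k_j|-\ln|1\mp k/(jh)|\Big|\le\frac{C|k|}{j\,|jh\mp k|}.
\]
The sum of these bounds is at most $C\ln(2+|k|)$. Comparison with the product for $\sin(ak)/(ak)$ proves both bounds for $H$. If $|\im k|<1$, then
\[
\Big|\frac{H(k)}{H(\re k+i)}\Big|^2=\prod_{x\in\K\cup-\K}\frac{|k-x|^2}{(\re k-x)^2+1}.
\]
The points $x$ are separated, so this product lies between $c\min\{1,\dist(k,\K\cup-\K)\}^2$ and $1$. The bound for $H_j$ is obvious outside the unit disks centered at $\pm k_j$, and inside them it follows from the maximum principle.
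\end{proof}

The next lemma uses the functional calculus with finite propagation speed of \cite{CGT}.

\begin{lemma}\label{Lnon}
Let $G$ be an even entire function, real on $\R$, with $|G(k)|\le C(1+|k|)^Ne^{\tau|\im k|}$. Let $\phi\in C_0^\infty(\Omega_{\tau+\delta})$ be real and $f=G(\sqrt{P_D})\phi$. Then $f$ is real, smooth and supported in $\bar\Omega_\delta$, and $\int f\rho\,dx=G(0)\int\phi\rho\,dx$. At every zero $k>0$ of $G$ the equation $(P-k^2)u=f$ has a solution in $C_0^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By the Paley--Wiener--Schwartz theorem, $f$ is obtained by applying a distribution supported in $[-\tau,\tau]$ to the wave $\cos(t\sqrt{P_D})\phi$. For $|t|\le\tau$ this wave is smooth and supported in $\Omega_\delta$, and its integral against $\rho$ is constant. This proves the claims about $f$. If $G(k)=0$, the function $G(\lambda)/(\lambda^2-k^2)$ satisfies the same assumptions as $G$, and it produces $u$.
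\end{proof}

If $h>\pi/r$, then $a+\delta<r$ for small $\delta$. Take $G=H$ and $0\le\phi\in C_0^\infty(\Omega_{a+\delta})$, $\phi\ne0$. We get a source $f_1\neq0$ whose field has compact support in $\Omega$ at every $k_j$. This proves the necessity in Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Fix $x_0$ with $\dist(x_0,\partial\Omega)=r$ and a small $\tau<(r-\delta)/2$. By the Hadamard parametrix \cite[Section 17.4]{H}, the kernel of $\partial_t^l\cos(t\sqrt{P_D})$ is bounded by $C_lt^{-n-l}$ when $0<t\le2\tau$, the points $x,y$ are near $x_0$, and $\dist(x,y)\le t/2$. Fix a real $\phi_0\in C_0^\infty(\R^n)$, $\phi_0\ne0$, and a large $b$. Put
\[
\phi(x)=(bm)^{n/2}\phi_0(bm(x-x_0)),\qquad t_i=i\tau/m,\qquad
q_l(i)=\big(\cos(t_i\sqrt{P_D})P_D^l\phi,\phi\big).
\]
Then $q_0(0)\ge c$, $q_l(0)\le C(bm)^{2l}$, and the kernel bound gives
\[
|q_l(i)|\le Cm^{2l}(bi)^{-n}\qquad(1\le i\le2m,\ \ l=0,s).
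\]
The Gram matrix of the functions $P_D^{l/2}\cos(t_i\sqrt{P_D})\phi$, $0\le i\le m$, has the entries $\frac12(q_l(|i-i'|)+q_l(i+i'))$. We fix $b$ so large, independently of $m$, that for $l=0$ the diagonal dominates. By Schur's test, for $G(k)=\sum_{i=0}^m\alpha_i\cos t_ik$ and $f=G(\sqrt{P_D})\phi$,
\[
\|f\|^2\ge c\sum\alpha_i^2,\qquad \|f\|^2_{(s)}\le Cm^{2s}\sum\alpha_i^2 .
\]
The $m+1$ real numbers $\alpha_i$, not all zero, can be chosen so that $G$ vanishes at the $m$ given wave numbers. It remains to apply Lemma \ref{Lnon} and to normalize $f$.
\end{proof}

\section{Uniqueness and stability of source identification}

We need the following theorem of Laurent and L\'eautaud \cite[Theorems 1.1 and 6.1]{LL}. If $\omega\subset\Omega$ is open and $T>\sup_{x\in\Omega}\dist(x,\omega)$, then there are $C_1,\kappa,\mu_0$ such that
\begin{equation}\label{LLest}
\|w\|\le C_1e^{\kappa\mu}\|\cos(t\sqrt{P_D})w\|_{L^2(-T,T;H^1(\omega))}+\frac{C_1}{\mu}\|\sqrt{P_D}\,w\|
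\end{equation}
for all $w\in H^1_0(\Omega)$ and $\mu\ge\mu_0$. We take
\[
\omega=\Omega\setminus\bar\Omega_{\delta/3},\qquad T=r-\delta/4 .
\]
Then $\sup\dist(x,\omega)=r-\delta/3<T$. The assumption $h\le\pi/r$ enters only through the inequality $T<a$.

Let $\Pi_\mu$ be the spectral projection of $\sqrt{P_D}$ on $[0,\mu]$. The next lemma is the main step. It says that a source which is almost non radiating at all $k_j\le\Lambda$ has an exponentially small part at frequencies below $c\Lambda$.

\begin{lemma}\label{Lmain}
Let $h\le\pi/r$, $\Lambda\ge1$ and $\|f\|\le C$. Suppose that for each $k_j\le\Lambda$ there is $v_j\in H^2(\Omega)$, vanishing on $\omega$, with
\[
(P-k_j^2)v_j=f+e_j,\qquad\|e_j\|\le Ce^{-\Lambda},\qquad\|v_j\|_{(1)}\le C\Lambda^N .
\]
Then $\|\Pi_{c\Lambda}f\|\le Ce^{-c\Lambda}$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is large. Define
\[
\alpha_j=\frac{2k_je^{-k_j^2/\Lambda}}{H'(k_j)},\qquad w=\sum_{k_j\le\Lambda}\alpha_jv_j .
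\]
By \eqref{Hlow}, $|\alpha_j|\le C\Lambda^Ne^{-k_j^2/\Lambda}$ for $k_j\le\Lambda$.

{\it Step 1. Three sums of residues.} Let $0<\eta\le1$. Consider the rectangle
\[
R_\eta=\{|\re k|\le\sigma,\ |\im k|\le(a-T)\Lambda/2\},
\]
where $\sigma=\eta\Lambda+O(1)$ is the midpoint between the last $k_j\le\eta\Lambda$ and the next one. For $k=x+iy\in\partial R_\eta$, \eqref{Hlow} gives
\[
\Big|\frac{ke^{-k^2/\Lambda}}{H(k)}\Big|e^{T|y|}\le C\Lambda^N\exp\Big(\frac{y^2-x^2}{\Lambda}-(a-T)|y|\Big).
\]
The exponent is at most $-(a-T)^2\Lambda/4$ on the horizontal sides and at most $-\sigma^2/\Lambda$ on the vertical sides. Hence, if $\psi$ is even and meromorphic with $|\psi|\le Ce^{T|y|}$ on $\partial R_\eta$, the integral of $k\psi(k)e^{-k^2/\Lambda}/H(k)$ over $\partial R_\eta$ is $O(e^{-c(\eta)\Lambda})$ with $c(\eta)>0$. The poles $\pm k_j$ together contribute the residue $\alpha_j\psi(k_j)$. We use this three times:
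\begin{align}
\sum_{k_j\le\Lambda}\alpha_j\cos k_jt&=O(e^{-c\Lambda}),&&|t|\le T,\label{S1}\\
\sum_{k_j\le\eta\Lambda}\frac{\lambda\alpha_j}{\lambda^2-k_j^2}&=O(e^{-c(\eta)\Lambda}),&&\lambda\ge2\eta\Lambda,\label{S2}\\
\sum_{k_j\le\Lambda}\alpha_jH_j(\lambda)&=e^{-\lambda^2/\Lambda}+O(e^{-c\Lambda}),&&0\le\lambda\le\Lambda/2.\label{S3}
\end{align}
For \eqref{S1} take $R_1$ and $\psi=\cos kt$. For \eqref{S2} take $R_\eta$ and $\psi=\lambda/(\lambda^2-k^2)$, whose poles lie outside the rectangle. For \eqref{S3} take $R_1$ and $\psi=1/(\lambda^2-k^2)$, with $\lambda\notin\K\cup\{0\}$. The additional poles $\pm\lambda$ contribute $-e^{-\lambda^2/\Lambda}/H(\lambda)$. We then multiply by $H(\lambda)$, use \eqref{Hup}, and extend to all $\lambda$ by continuity.

{\it Step 2. The wave issued from $w$ is small on $\omega$.} The function $V=\sum_{k_j\le\Lambda}\alpha_jv_j\cos k_jt$ vanishes on $\omega$ and has the initial data $(w,0)$. By \eqref{S1},
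\[
(\partial_t^2+P)V=f\sum_{k_j\le\Lambda}\alpha_j\cos k_jt+\sum_{k_j\le\Lambda}\alpha_je_j\cos k_jt=O(e^{-c_1\Lambda})
\]
in $L^2(\Omega)$ for $|t|\le T$, with some $c_1>0$ independent of $\eta$. The energy inequality for $V-\cos(t\sqrt{P_D})w$ yields
\begin{equation}\label{obs}
\|\cos(t\sqrt{P_D})w\|_{L^2(-T,T;H^1(\omega))}\le Ce^{-c_1\Lambda}.
\end{equation}

{\it Step 3. The frequency of $w$ is much lower than $\Lambda$.} Let $\Pi'=I-\Pi_{2\eta\Lambda}$. The terms of $w$ with $k_j>\eta\Lambda$ are $O(\Lambda^Ne^{-\eta^2\Lambda})$ in $H^1$. For the other terms,
\[
\sqrt{P_D}\,\Pi'v_j=\sqrt{P_D}\,(P_D-k_j^2)^{-1}\Pi'(f+e_j).
\]
After summation with the coefficients $\alpha_j$, the contribution of $f$ is bounded by \eqref{S2} and that of the $e_j$ by $C\Lambda^Ne^{-\Lambda}$. Therefore
\begin{equation}\label{freq}
\|\sqrt{P_D}\,w\|\le2\eta\Lambda\|w\|+C(\eta)e^{-c(\eta)\Lambda}.
\end{equation}

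{\it Step 4. Conclusion.} Fix $\eta$ with $4C_1\kappa\eta\le c_1/2$, and insert \eqref{obs}, \eqref{freq} into \eqref{LLest} with $\mu=4C_1\eta\Lambda$. The term $\frac12\|w\|$ is absorbed on the left, and we obtain $\|w\|\le Ce^{-c_2\Lambda}$ with $c_2>0$.

Let $0<\beta\le1/2$. Since $H(\lambda)=H_j(\lambda)(\lambda^2-k_j^2)$, we have
\[
\Pi_{\beta\Lambda}H(\sqrt{P_D})w=\sum_{k_j\le\Lambda}\alpha_j\Pi_{\beta\Lambda}H_j(\sqrt{P_D})(f+e_j).
\]
By \eqref{Hup} and \eqref{S3}, this implies $\|\Pi_{\beta\Lambda}e^{-P_D/\Lambda}f\|\le Ce^{-c_3\Lambda}$, where $c_3>0$ does not depend on $\beta$. So $\|\Pi_{\beta\Lambda}f\|\le Ce^{(\beta^2-c_3)\Lambda}$, and it suffices to take $\beta^2\le c_3/2$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}(a)]
By linearity we may assume $\|f_0\|+\|f_1\|\le C$ and $\epsilon\le1$; in Theorem \ref{T2} we normalize $M=1$. Write $u_j=u(\cdot,k_j)$. Choose a real $\chi\in C_0^\infty(\Omega_{\delta/3})$ equal to $1$ near $\bar\Omega_{2\delta/3}$.

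The collar $D=\Omega\setminus\bar\Omega_\delta$ is connected, because $\partial\Omega$ is. In $D\times(-2,2)$ the function $e^{k_jy}u_j(x)$ solves the elliptic equation $(\partial_y^2-P)v=0$, whose coefficients do not depend on $j$. We apply the interior H\"older estimate in the Cauchy problem \cite[Theorem 1.7]{ARRV}: on a compact subset, the $H^1$ norm of a solution is at most $Cd^\theta m^{1-\theta}$, if $d\le m$ bound its Cauchy data on an open piece of the boundary and its global $H^1$ norm, respectively. Here $C$ and $\theta\in(0,1)$ do not depend on the solution. Together with \eqref{adm} this gives
\[
\|[P,\chi]u_j\|\le Ce^{3k_j}\epsilon^\theta,\qquad k_j\le K .
\]
Let $\Lambda=\min\{K,\frac\theta4\ln\frac1\epsilon\}$. If $\Lambda<1$, Theorem \ref{T2}(a) is trivial. Otherwise the right side is at most $Ce^{-\Lambda}$ for $k_j\le\Lambda$.

The operator $P$ and the functions $f_0,f_1$ are real. So Lemma \ref{Lmain} applies to $f_1$ with $v_j=\chi\re u_j$, and to $f_0$ with $v_j=k_j^{-1}\chi\im u_j$. We get
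\begin{equation}\label{low}
\|\Pi_{c\Lambda}f_1\|+\|\Pi_{c\Lambda}f_0\|\le Ce^{-c\Lambda}.
\end{equation}
If the data vanish on all of $\K$, then $\Lambda$ is arbitrary and $f_0=f_1=0$. This completes the proof of Theorem \ref{T1}.

Under \eqref{apriori} we have $\|P_D^{s/2}f_1\|+\|P_D^{(s+1)/2}f_0\|\le C$, since the supports are compact in $\Omega$. Splitting the spectrum at $c\Lambda$ and using \eqref{low}, we find
\[
\|f_1\|_{(0)}+\|f_0\|_{(1)}\le C\Lambda e^{-c\Lambda}+C\Lambda^{-s}\le C(K^{-s}+E^{-s}).\qedhere
\]
\end{proof}

\noindent{\bf Remark 3.1.} A separated set of wave numbers with lower Beurling density greater than $1/h$ contains a sequence of step $h$. One with upper Beurling density less than $1/h$ is contained in such a sequence. So $r/\pi$ is also the critical density for uniqueness among general separated admissible sets.

\section{Increasing stability for the inverse source problem}

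Now $\partial\Omega$ is strictly convex. Every ray then meets the boundary transversally, and only finitely often in a finite time. For part (a) of Theorem \ref{T3} we test \eqref{PDE} against waves which follow one ray from $\Gamma$ to $\Gamma$. Such a wave sees the source for a time shorter than $L=L(\Gamma)$, so its Fourier transform in time can be sampled with the step $2\pi/L$.

We regard $\bar\Omega$ as a subset of a large torus $X$ carrying the operator $P$, and put $Q=\sqrt P$ on $X$. We use the standard calculus of Fourier integral operators \cite[Chapter 25]{H}.

\begin{lemma}\label{Lwave}
Let $L<\infty$ and let $\xi$ be a unit covector over $\bar\Omega_\delta$. There are a closed interval $I$ of length less than $L$, with $0$ in its interior, and a finite sum
\[
W(t)=\sum_l\varphi_l(t)e^{itQ}F_l,\qquad\varphi_l\in C_0^\infty(\R),
\]
with $F_l$ bounded on $L^2(X)$, which have the following properties.

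{\rm(i)} For small $|t|$, $W(t)=e^{itQ}B$, where $B$ is a pseudodifferential operator of order $0$, elliptic at $\xi$.

{\rm(ii)} The kernel of $(\partial_t^2+P)W$ is smooth for $x$ near $\bar\Omega$. The kernel of $W$ is smooth for $x$ near $\bar\Omega_\delta$ and $t\notin I$. The kernel of $\partial_\nu W|_{\partial\Omega}$ is smooth for $x$ near $\partial\Omega\setminus\Gamma$.

{\rm(iii)} For real $k$ the operator $\Phi(k)=\int e^{-ikt}W(t)\,dt$ satisfies
\[
\|\Phi(k)\psi\|_{L^2(\partial\Omega)}+(1+|k|)^{-1}\|\partial_\nu\Phi(k)\psi\|_{L^2(\partial\Omega)}\le C\|\psi\|.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the ray along which $e^{itQ}$ starts to carry $\xi$. It first meets $\Gamma$, in the past and in the future, at times $t_-<0<t_+$ with $t_+-t_-\le L$. Between these times it consists of finitely many chords. We assign one term of $W$ to each chord. For the chord containing $t=0$ we take $F_l=B$, with microsupport in a small conic neighborhood of $\xi$.

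Near a transversal crossing of $\partial\Omega$, the maps
\[
\psi\mapsto e^{itQ}\psi|_{\R\times\partial\Omega},\qquad
\psi\mapsto\partial_\nu e^{itQ}\psi|_{\R\times\partial\Omega}
\]
are microlocally elliptic Fourier integral operators of orders $0$ and $1$, associated with a canonical graph. At a reflection let $\mathcal T$ and $\mathcal T'$ be the second map, localized to the chord already treated and to the adjacent chord. They have the same image covector. We assign to the adjacent chord the operator $-(\mathcal T')^{-1}\mathcal TF_l$, where the inverse is microlocal. It has order $0$, and the normal derivative of the sum of the two waves is smooth near the reflection. At $t_\pm$ no reflected wave is added. In case (R) there are no reflections at all.

Let $\varphi_l=1$ on a neighborhood of the time interval of the $l$-th chord, with slightly larger support. By transversality, the continuation of this chord is outside $\bar\Omega$ for $t\in\operatorname{supp}\varphi_l'$. Put $I=[t_-+\delta/2,t_+-\delta/2]$. If the microsupport of $B$ is small enough, (i) and (ii) follow from the propagation of singularities, because $\gamma(t_\pm)$ lie in the open set $\Gamma$.

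The trace of $W$ is bounded from $L^2(X)$ to $L^2(\R\times\partial\Omega)$ and has compact support in $t$. The operator $\partial_t$ is elliptic on the microsupport of the traces. Hence the trace of $\partial_\nu W$ equals $\partial_tZ_1+Z_0$, where $Z_0,Z_1$ are bounded between the same spaces and have compact support in $t$. This gives (iii).
\end{proof}

We also use the theorem of Duffin and Schaeffer \cite{DS}. If $\K$ has step $h$, $I'$ is a bounded interval and $v\in L^2(I')$ takes values in a Hilbert space, then, with $\hat v(k)=\int e^{ikt}v(t)\,dt$,
\begin{equation}\label{frame}
\sum_{j,\pm}\|\hat v(\pm k_j)\|^2\le C\int\|v\|^2dt,\qquad
\int\|v\|^2dt\le C\sum_{j,\pm}\|\hat v(\pm k_j)\|^2\quad\text{if }|I'|<\frac{2\pi}h .
\end{equation}
The vector valued statement follows from the scalar one by expansion in a basis.

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $(f,\sigma)$ be $(f_1,0)$ or $(f_0,1)$, and let $u_j=u(\cdot,k_j)$. The function $v=\re u_j$, respectively $v=k_j^{-1}\im u_j$, solves $(P-k_j^2)v=f$, and $\partial_\nu v=0$ on $\partial\Omega\setminus\Gamma$. Take $W$ from Lemma \ref{Lwave} and put $w(t)=W(t)^*f$, so that $\hat w(k)=\Phi(k)^*f$. For smooth $\psi$ and $\Phi=\Phi(\pm k_j)$, Green's formula gives
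\[
(f,\Phi\psi)=\big(v,(P-k_j^2)\Phi\psi\big)_{\Omega}+\int_{\partial\Omega}\big(v\,\overline{\partial_\nu\Phi\psi}-\partial_\nu v\,\overline{\Phi\psi}\big)\,dS .
\]
By (ii), the first term and the integral over $\partial\Omega\setminus\Gamma$ are bounded by any negative power of $1+k_j$ times $\|v\|_{(1)}\|\psi\|$. On $\Gamma$ we use (iii). Hence
\begin{equation}\label{samples}
k_j^\sigma\|\hat w(\pm k_j)\|\le C\epsilon_j+C(1+k_j)^{-N_0-2}\|u_j\|_{(1)} .
\end{equation}
For the wave numbers which are not measured, the first inequality in \eqref{frame} and the form of $W$ give
\begin{equation}\label{tail}
\sum_{k_j>K}k_j^{2\sigma}\|\hat w(\pm k_j)\|^2\le CK^{-2s}\int\|\partial_t^{s+\sigma}w\|^2dt\le CM^2K^{-2s}.
\end{equation}

Choose $\varphi\in C_0^\infty(I')$ equal to $1$ near $I$, where $|I'|<L\le2\pi/h$. By (ii), $(1-\varphi)w$ has compact support in $t$, and each of its derivatives is bounded by $C\|f\|_{H^{-1}(X)}$. We apply the second inequality in \eqref{frame} to $\partial_t^\sigma(\varphi w)$. Using (i), \eqref{samples} and \eqref{tail}, we obtain for a small $\tau>0$
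\begin{equation}\label{micro}
\int_{-\tau}^\tau\|B^*e^{-itQ}Q^\sigma f\|^2dt\le C\big(\epsilon^2+M^2K^{-2s}+\mathcal Q\big),
\end{equation}
where
\[
\mathcal Q=\|f_1\|^2_{H^{-1}(X)}+\|f_0\|^2+\sum_j(1+k_j)^{-2N_0-4}\|u_j\|_{(1)}^2 .
\]
By Egorov's theorem, the left side of \eqref{micro} is $(B_\tau Q^\sigma f,Q^\sigma f)$, where $B_\tau$ is a pseudodifferential operator of order $0$ whose principal symbol is non negative, and positive at $\xi$. The sum of finitely many such operators is elliptic over $\bar\Omega_\delta$. G\aa rding's inequality yields
\begin{equation}\label{almost}
\|f_1\|^2_{(0)}+\|f_0\|^2_{(1)}\le C\big(\epsilon^2+M^2K^{-2s}+\mathcal Q\big).
\end{equation}

We remove $\mathcal Q$ by the compactness and uniqueness argument of \cite{BLR}. If \eqref{Lip} is false, there is a sequence of sources and of bounds $K,M$ for which the left side of \eqref{almost} equals $1$ and $\epsilon^2+M^2K^{-2s}\to0$. Then $M\ge c$, so $K\to\infty$. A subsequence of the pairs $(f_0,f_1)$ converges weakly in $H^1\times L^2$. By \eqref{adm} each $u_j$ converges weakly in $H^2(\Omega)$, so the limit source has zero Cauchy data on $\Gamma$ at every $k_j$.

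A geodesic through a point at distance $r$ from the boundary shows that $L\ge2r$. Thus $h\le\pi/r$, and the limit source is zero by Theorem \ref{T1}. By \eqref{adm} the series in $\mathcal Q$ converges uniformly along the sequence, and by Rellich's theorem every term of $\mathcal Q$ tends to zero. So $\mathcal Q\to0$, which contradicts \eqref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Since $2a<L(\bar\Gamma)$, there is a segment $\gamma:[-a,a]\to\bar\Omega$ of a ray which does not meet $\bar\Gamma$. Sliding it along the ray, we may assume that $x_0=\gamma(0)$ and $\gamma(\pm a)$ lie in $\Omega$. In case (R) the whole segment lies in $\Omega$. Let $\xi_0$ be the covector of $\gamma$ at $x_0$, let $\phi_0$ be a real cut off function at $x_0$, and for large $\lambda$ put
\[
\phi_\lambda(x)=\lambda^{n/4}\phi_0(x)\,e^{-\lambda|x-x_0|^2/2}\cos\big(\lambda(x-x_0)\cdot\xi_0\big).
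\]
Then $\|\phi_\lambda\|\ge c$ and $\|\phi_\lambda\|_{(l)}\le C_l\lambda^l$. In this proof $P$ is the self-adjoint operator in $\R^n$ in case (R), and the Neumann operator in case (N). By the propagation of singularities along transversally reflected rays \cite[Section 24.2]{H}, for $|t|\le a$ the wave $\cos(t\sqrt P)\phi_\lambda$ is $O(\lambda^{-\infty})$, with all derivatives, away from the points $\gamma(\pm t)$.

Put $z=H(\sqrt P)\phi_\lambda$ and $v_j=H_j(\sqrt P)\phi_\lambda$, so that $(P-k_j^2)v_j=z$. By \eqref{Hup} and the Paley--Wiener--Schwartz theorem, $z$ and $v_j$ are $O(\lambda^{-\infty})$ away from the segment, uniformly in $j$. In case (N) we have $H(k)=\sin(ak)/(ak)$. Then $az$ is the value at time $a$ of the wave with the initial data $(0,\phi_\lambda)$, so $z=O(\lambda^{-\infty})$ away from $\gamma(\pm a)$.

Choose a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near the segment in case (R), and near $\gamma(\pm a)$ in case (N). Our source is $f_1=\chi z$, $f_0=0$. It satisfies $\|f_1\|_{(l)}\le C_l\lambda^{l+N}$. The function $\chi v_j$ in case (R), and $v_j$ in case (N), is the solution for a right side $f_1+O(\lambda^{-\infty})$. By \eqref{adm},
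\begin{equation}\label{close}
\|u(\cdot,k_j)-v_j\|_{(2)}=O(\lambda^{-\infty})\qquad\text{for }k_j\le\lambda^2 .
\end{equation}
Hence $\epsilon_j=O(\lambda^{-\infty})$ for these $j$. For $k=k_j>\lambda^2$ and any $m$ we write
\[
u(\cdot,k)=-\sum_{l<m}k^{-2l-2}P^lf_1+k^{-2m}\tilde u,
\]
where $\tilde u$ is the solution for the right side $P^mf_1$. The sum vanishes near $\partial\Omega$, so \eqref{adm} gives $\epsilon_j\le C_mk_j^{N-m}$. Altogether $\epsilon=O(\lambda^{-\infty})$ with $K=\infty$.

Suppose that a H\"older estimate holds. Then $\|f_1\|=O(\lambda^{-\infty})$, and by \eqref{adm} and \eqref{close} also $\|v_j\|=O(\lambda^{-\infty})$ for $k_j\le\lambda^2$. Applying \eqref{Hlow} with the $k_j$ nearest to $\mu$, we see that
\[
\sum_{k_j\le\lambda^2}H_j(\mu)^2\ge c\lambda^{-N},\qquad0\le\mu\le\lambda^2/2 .
\]
By the spectral theorem, the part of $\phi_\lambda$ with $\sqrt P\le\lambda^2/2$ is $O(\lambda^{-\infty})$. The remaining part is at most $C\lambda^{-2}\|\phi_\lambda\|_{(1)}\le C/\lambda$. This contradicts $\|\phi_\lambda\|\ge c$.
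\end{proof}

\section{Conclusion}

The number of wave numbers needed in the inverse source problem grows linearly with the desired resolution, in any dimension. The inradius sets the critical rate for uniqueness, and the longest unobserved ray sets the rate for Lipschitz stability.

Several questions remain open. We do not know whether admissibility can be dropped from Theorem \ref{T1} in a trapping medium. It is used in Step 3 of Lemma \ref{Lmain}, and a counterexample would need wave numbers very close to resonances. For the cavity, the instability is proved only for arithmetic progressions, and the steps between $2\pi/L(\Gamma)$ and $2\pi/L(\bar\Gamma)$ are not covered when these numbers differ. For $2\pi/L<h\le\pi/r$ we have excluded H\"older stability, but we have not shown that the power of $E$ in Theorem \ref{T2} is optimal. It would also be interesting to find the critical rates for the Maxwell and elasticity systems, where several wave speeds may be present.

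\end{document}
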